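# Monotone periodic orbits on the torus via Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parwani proved that if a homeomorphism of the torus isotopic to the identity has a periodic orbit with non-zero rotation vector, then it has a topologically monotone periodic orbit with the same rotation vector. We give a short proof from textbook facts. It uses no Nielsen–Thurston theory, no forcing order, no Brouwer translation theory, and no earlier theorem on monotone orbits.

## 1. Introduction

Write $T^2=\mathbb C/\Lambda$, where $\Lambda=\mathbb Z+i\mathbb Z$, and let $R_v$ be the translation of $T^2$ by $v$. Let $f$ be a homeomorphism of $T^2$ isotopic to the identity, and fix a lift $F$ to $\mathbb C$. An orbit of period $N$ has *rotation vector* $\rho$ if $F^N(z)=z+N\rho$ for the lifts $z$ of its points. A periodic orbit $O$ is *topologically monotone* if $f$ is isotopic, relative to $O$, to a homeomorphism of finite order.

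**Theorem.** *Suppose that $f$ has a periodic orbit with rotation vector $\rho$. Let $q$ be the least positive integer with $q\rho\in\Lambda$. Then $f$ has a periodic orbit $O$ of least period $q$ and rotation vector $\rho$ such that*

$$f \text{ is isotopic, relative to } O, \text{ to a conjugate of } R_\rho. \tag{$*$}$$

*In particular, $O$ is topologically monotone.*

This contains the Main Theorem of Parwani [P]. The given orbit may have any period, and $\rho=0$ is allowed.

### Previous results

Boyland [Bo] proved the analogous theorem for the annulus, and Llibre and MacKay [LM] asked whether it holds on the torus. As recorded in [P], Le Calvez settled the smooth case. His theory [LC1, LC2] factors a diffeomorphism into twist maps and studies an associated finite-dimensional flow.

The only proof for homeomorphisms that I know of is Parwani's. It applies the Nielsen–Thurston classification and treats two cases.

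- The reducible case uses Boyland's annulus theorem, isotopy stability of periodic orbits, and Fenchel's case of Nielsen realization.
- The pseudo-Anosov case uses Boyland's theorems on the forcing order, a transitivity theorem for lifts of pseudo-Anosov maps, and Fathi's form of Brouwer's translation lemma.

Brouwer's lemma is used once more to reduce the period to $q$.

### What is new

The contribution is the proof, which needs none of the results just listed and no factorization into twist maps. After smoothing $f$, we deform a straight braid by a Cauchy–Riemann equation. There are four steps.

1. Schauder's theorem produces the deformation. Liouville's theorem shows that the strands never collide.
2. The argument principle shows that the given periodic orbit traps the deformation in a bounded region.
3. A recurrent limit of the deformation is stationary or periodic. If it is stationary, it is the required orbit.
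4. If it is periodic, it bounds a tube that contains the required orbit.

Several ideas are borrowed. The plan of using an auxiliary flow with monotone linking numbers and planar invariant sets is modelled on Le Calvez's work. The equation is Floer's [Fl], and cutting it off is a device used by Hofer [H]. Its relation to braids is studied, for Hamiltonian systems, in [BGVW] and [CG]. Lemma 2 is the similarity principle of Carleman, Bers and Vekua [V]. Step 3 is an easy case of a theorem of van den Berg, Munaò and Vandervorst [BMV]. We prove everything we need from these sources. No Floer homology, Fredholm theory or genericity argument is involved.

### Standard facts used

We use classical complex analysis, the Jordan–Schoenflies theorem, the fixed point theorems of Brouwer (for a disc) and Schauder–Tychonoff, and the following four facts.

**(R)** If $G$ is smooth, continuous distributional solutions of $u_s+iu_t=G(s,t,u)$ are smooth. A locally uniformly convergent sequence of solutions converges locally in $C^1$. This is interior elliptic regularity, and follows from the Hölder estimates for the Cauchy transform [V, Ch. I].

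**(T1)** A homeomorphism of $T^2$ isotopic to the identity is a uniform limit of diffeomorphisms smoothly isotopic to the identity [M, EE].

**(T2)** Let $O\subset T^2$ be finite and non-empty. A homeomorphism that fixes $O$ pointwise and is sufficiently $C^0$-close to the identity is isotopic to the identity relative to $O$. Indeed, it induces the trivial outer automorphism of $\pi_1(T^2\setminus O)$; see [FM, Ch. 8].

**(T3)** Evaluation at $q$ distinct points is a fibration from the group of orientation-preserving homeomorphisms of $T^2$ to the space of ordered $q$-tuples of distinct points [Bi, Ch. 4].

## 2. Braids

Fix $\rho$ and $q$ as in the Theorem, and write $[z]$ for the image in $T^2$ of $z\in\mathbb C$. By minimality of $q$,

$$k\rho+m\neq0\qquad(0<k<q,\ m\in\Lambda). \tag{1}$$

Consider the affine space of continuous paths $z:\mathbb R\to\mathbb C$ with $z(t+q)=z(t)+q\rho$, with the uniform distance. Call such a path a *braid* if the points $[z(t)],\dots,[z(t+q-1)]$ are distinct for every $t$. The braids form an open set. By (1), it contains the straight paths $t\mapsto t\rho+c$.

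Call a braid *trivial* if it lies in the component of this open set that contains the straight paths. The trivial braids form an open, path-connected set. A braid that is a limit of trivial braids is trivial.

**Lemma 1.** *Let $(f_t)_{0\le t\le1}$ be an isotopy from the identity to $f$. Let $z$ be a trivial braid with $f_t[z(j)]=[z(j+t)]$ for all $j\in\mathbb Z$ and $t\in[0,1]$. Then the orbit $O=\{[z(j)]\}$ satisfies $(*)$.*

*Proof.* Let $z_\theta$, $0\le\theta\le1$, be a path of braids from $z$ to $t\mapsto t\rho$. We lift the square

$$(\theta,t)\longmapsto\big([z_\theta(j+t)]\big)_{0\le j<q},\qquad(\theta,t)\in[0,1]^2,$$

through evaluation at the points $[z(j)]$.

Lift the side $t=0$ to a path of homeomorphisms $h_\theta$ with $h_0=\mathrm{id}$. Lift the side $\theta=0$ to $f_t$, and the side $\theta=1$ to $R_{t\rho}h_1$. By (T3), these three lifts extend to a lift $g_{\theta,t}$ of the square. Then $h_\theta^{-1}g_{\theta,1}$ is an isotopy from $f$ to $h_1^{-1}R_\rho h_1$, and it sends $[z(j)]$ to $[z(j+1)]$ throughout. ∎

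## 3. Almost holomorphic functions

Write $\zeta=s+it$ and $D=\partial_s+i\partial_t$. From now on, convergence of functions of $\zeta$ means locally uniform convergence.

On the cylinder $Z_\tau=\mathbb C/i\tau\mathbb Z$, the function

$$K(\zeta)=\frac1{2\tau}\coth\frac{\pi\zeta}{\tau}$$

has a single pole, with principal part $1/(2\pi\zeta)$. So it is a fundamental solution of $D$. Since $K-\operatorname{sgn}(s)/(2\tau)$ is integrable, the function

$$\omega(\eta)=\|K(\cdot+\eta)-K\|_{L^1(Z_\tau)}$$

is locally bounded and tends to $0$ as $\eta\to0$. For bounded measurable $g$, define the Cauchy transform

$$Pg(\zeta)=\int_{Z_\tau}\big(K(\zeta-\xi)-K(-\xi)\big)\,g(\xi)\,dA(\xi).$$

Then

$$D(Pg)=g,\qquad Pg(0)=0,\qquad |Pg(\zeta+\eta)-Pg(\zeta)|\le\omega(\eta)\|g\|_\infty. \tag{2}$$

The first identity holds in the sense of distributions. It is clear for compactly supported $g$, and follows in general by truncation. If $g$ has compact support, then $Pg$ tends to constants as $s\to\pm\infty$, uniformly in $t$. In particular it is bounded.

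Fix a constant $L$. Call a $C^1$ function $d:Z_\tau\to\mathbb C$ *almost holomorphic* if $|Dd|\le L|d|$.

**Lemma 2.** *Let $d$ and $d_n$ be almost holomorphic.*

*(a) (Liouville) If $d$ is bounded and $Dd$ has compact support, then $d$ is zero-free or identically zero.*

*(b) (Hurwitz) If the $d_n$ are zero-free and converge, their limit is zero-free or identically zero.*

*(c) (Argument principle) If $d\not\equiv0$, the winding number $W(s)$ of the loop $d(s,\cdot)$ about $0$ is defined outside a discrete set of $s$. For $s<s'$ we have $W(s)\le W(s')$, with strict inequality if $d$ has a zero between the two circles.*

*(d) If $d(\cdot+a_n)\to d$ for some real $a_n\to+\infty$, then $d$ is zero-free or identically zero.*

*Proof.* Put $g=Dd/d$ where $d\ne0$, and $g=0$ elsewhere. Then $|g|\le L$ and $Dd=gd$. The product rule, justified by mollifying $Pg$, gives $D(e^{-Pg}d)=0$. By Weyl's lemma,

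$$d=e^{Pg}h\qquad\text{with $h$ holomorphic on } Z_\tau.$$

In (a), $Pg$ is bounded. So $h$ is bounded, and hence constant.

In (b), by (2) and Arzelà–Ascoli, the exponents $Pg_n$ converge along a subsequence. So do the holomorphic factors $h_n$, and Hurwitz's theorem applies.

In (c), $d$ and $h$ have the same zeros and winding numbers, so the argument principle applies.

For (d), suppose that $d\not\equiv0$ vanishes at $(s_0,t_0)$. Choose $s<s_0$ with $W(s)$ defined. Then $W(s+a_n)=W(s)$ for large $n$, contradicting (c). ∎

## 4. The smooth case

**Proposition 3.** *Let $X:\mathbb R\times\mathbb C\to\mathbb C$ be smooth, with $X(t+k,z+m)=X(t,z)$ for $k\in\mathbb Z$ and $m\in\Lambda$. Suppose that $\dot z=X(t,z)$ has a solution $w$ with $w(t+N)=w(t)+N\rho$, where $N$ is a positive multiple of $q$. Then it has a solution that is a trivial braid.*

*Proof.* Let $L$ be a Lipschitz constant for $X$ in $z$, and let $C=\sup|X-\rho|$. Choose smooth, compactly supported functions $\chi_n:\mathbb R\to[0,1]$ equal to $1$ on $[-n,n]$. For $u:\mathbb C\to\mathbb C$, consider the equations

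$$Du=iX(t,u), \tag{E}$$

$$Du=i\rho+i\chi_n(s)\big(X(t,u)-\rho\big). \tag{E$_n$}$$

The solutions of (E) that do not depend on $s$ are exactly the solutions of $\dot z=X(t,z)$. The difference $d$ of two solutions of any one of these equations satisfies $|Dd|\le L|d|$.

Let $\mathcal K$ be the set of functions $u(s,t)=t\rho+y(s,t)$, where $y$ is defined on $Z_q$ and satisfies

$$|y(\zeta+\eta)-y(\zeta)|\le C\omega(\eta)\qquad\text{for all }\zeta,\eta.$$

By Arzelà–Ascoli, a closed subset of $\mathcal K$ on which $u(0)$ is bounded is compact. We call the paths $u(s,\cdot)$ the *slices* of $u$.

For $b\in\mathbb R$, $k\in\mathbb Z$ and $m\in\Lambda$, put

$$\delta_{b,k,m}u(s,t)=u(s+b,t+k)+m-u(s,t).$$

By the periodicity of $X$, this function is almost holomorphic on $Z_q$ if $u\in\mathcal K$ solves (E). The same holds if $u\in\mathcal K$ solves (E$_n$) and $b=0$.

The slices of $u\in\mathcal K$ are all braids exactly when the functions

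$$\delta_{0,k,m}u\qquad(0<k<q,\ m\in\Lambda) \tag{3}$$

are zero-free. None of these functions is identically zero, because its mean in $t$ is $k\rho+m\neq0$.

Let $\mathcal U$ be the set of solutions $u\in\mathcal K$ of (E) whose slices are all trivial braids.

**Step 1. The set $\mathcal U$ is closed and contains a function $u$ with $u(0)=w(0)$.**

By (2), the map

$$u\longmapsto w(0)+t\rho+P\big[i\chi_n(s)(X(t,u)-\rho)\big]$$

sends the non-empty compact convex set $\{u\in\mathcal K:u(0)=w(0)\}$ into itself. It is continuous, since $\chi_n$ has compact support. By Schauder–Tychonoff it has a fixed point $u_n$. By (R), $u_n$ is a smooth solution of (E$_n$).

For $u_n$, the functions (3) are bounded, and holomorphic outside a compact set. By Lemma 2(a) they are zero-free. So the slices of $u_n$ form a path of braids. As $s\to+\infty$, this path converges to a straight braid. Hence all the slices are trivial braids.

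A subsequence of $(u_n)$ converges to some $u\in\mathcal K$, which solves (E) and has $u(0)=w(0)$. By Lemma 2(b), the functions (3) for $u$ are zero-free. So the slices of $u$ are braids. They are limits of trivial braids, hence trivial, and $u\in\mathcal U$. The same limit argument shows that $\mathcal U$ is closed.

**Step 2. Some $u\in\mathcal U$ is recurrent: $u(\cdot+a_n)\to u$ for some real $a_n\to+\infty$.**

Take $u$ from Step 1. The function $d(s,t)=u(s,t)-w(t)$ is almost holomorphic on $Z_N$ and vanishes at the origin. If $d\equiv0$, then $u$ is independent of $s$ and so is recurrent.

Otherwise, Lemma 2(c) gives $W(s)<W(s')$ whenever $s<0<s'$ and both numbers are defined. So on at least one of the half-lines $s<0$ and $s>0$, every loop $d(s,\cdot)$ passes through $0$ or has non-zero winding number. The convex hull of such a loop contains $0$, so $|d(s,0)|$ is at most its diameter. These diameters are uniformly bounded, because $u\in\mathcal K$. Hence $u(s,0)$ is bounded on that half-line.

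Thus $u$ has a relatively compact half-orbit under the flow $u\mapsto u(\cdot+a)$, $a\in\mathbb R$, on $\mathcal U$. Its limit set contains a compact minimal set, and every point of a compact minimal set is recurrent.

From now on, $u$ denotes a recurrent element of $\mathcal U$. Differentiating (E) in $s$ shows that $u_s$ is almost holomorphic. By (R) and Lemma 2(d),

$$u_s\text{ and each }\delta_{b,k,m}u\text{ is zero-free or identically zero.} \tag{4}$$

If $u_s\equiv0$, then $u(0,\cdot)$ is the required solution. So assume that $u_s$ is zero-free.

**Step 3. The function $u$ is periodic in $s$.**

Let $\gamma(s)=u(s,0)$, and suppose that $\gamma(b_n)\to\gamma(0)$. The functions $\delta_{b_n,0,0}u$ form a relatively compact sequence. Each subsequential limit vanishes at the origin, so it vanishes identically by (4) and Lemma 2(b). Hence $u(\cdot+b_n)\to u$, and (R) gives $\gamma'(b_n)\to\gamma'(0)\ne0$.

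It follows that if $\sigma$ is a short open segment through $\gamma(0)$ perpendicular to $\gamma'(0)$, then $\gamma$ always crosses $\sigma$ transversally and in the same direction. By recurrence, there are crossings at times tending to $+\infty$ whose positions tend to $\gamma(0)$.

Suppose that $\gamma$ is injective. We apply the usual Poincaré–Bendixson argument. The arc of $\gamma$ between two consecutive crossings, together with the piece of $\sigma$ joining them, is a Jordan curve. After the second crossing, $\gamma$ stays on one side of this curve, since it can neither meet itself nor cross $\sigma$ backwards. So successive crossings move strictly monotonically along $\sigma$, away from $\gamma(0)$. This is a contradiction.

Therefore $\delta_{b,0,0}u$ has a zero for some $b>0$, and by (4) it vanishes identically. Thus $u$ is periodic in $s$.

**Step 4. The function $u$ bounds a tube containing the required solution.**

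Let $a>0$ be the least period of $u$ in $s$. By (4), for each $t$ the map $s\mapsto u(s,t)$ is a smooth embedding of $\mathbb R/a\mathbb Z$. Let $\Delta_t$ be the closed disc it bounds. Then $\Delta_{t+q}=\Delta_t+q\rho$.

Call a continuous path $z$ a *section* if $z(t)\in\Delta_t$ and $z(t+q)=z(t)+q\rho$ for all $t$. These are the sections of a disc bundle over a circle, so any two are homotopic through sections.

*Every section is a trivial braid.* Let $0<k<q$ and $m\in\Lambda$. For every $b$, the mean of $\delta_{b,k,m}u$ over $[0,a]\times[0,q]$ is $k\rho+m\ne0$. By (4), these functions are zero-free. So $\Delta_{t+k}+m$ and $\Delta_t$ have disjoint boundaries for all $t$.

If one of these two discs lay inside the other for some $t$, then by continuity it would do so for all $t$. The function

$$\operatorname{area}\Delta_{t+k}-\operatorname{area}\Delta_t$$

would then be everywhere positive or everywhere negative. But its mean over $[0,q]$ is zero. So the discs are disjoint, and every section is a braid. The section $u(0,\cdot)$ is a trivial braid, hence so is every section.

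*Some section solves $\dot z=X(t,z)$.* The boundary of the tube $\{(t,z):z\in\Delta_t\}$ is connected. Its tangent planes are spanned by $(0,u_s)$ and $(1,u_t)$. Equation (E) says that

$$(1,X(t,u))=(1,u_t)-(0,iu_s).$$

Since $u_s\neq0$, the vector field $(1,X)$ is transverse to the boundary. So it points everywhere inward or everywhere outward, and the tube is forward or backward invariant.

Let $F$ be the time-one map of $X$, and put $\Phi=F^q-q\rho$. Then $\Phi$ or $\Phi^{-1}$ maps $\Delta_0$ into itself. By Brouwer's fixed point theorem, $\Phi$ fixes a point of $\Delta_0$. The solution $z$ starting at that point satisfies $z(t+q)=z(t)+q\rho$. It lies in the tube at all times in $q\mathbb Z$, hence at all times by invariance. So it is a section, and therefore a trivial braid. ∎

## 5. Proof of the Theorem

The period $N$ of the given orbit satisfies $N\rho\in\Lambda$, so it is a multiple of $q$.

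Suppose first that $f$ is a diffeomorphism smoothly isotopic to the identity. Lift the isotopy to $F_t$, with $F_0=\mathrm{id}$. Replacing $F_t$ by $F_t+tm$ for a suitable $m\in\Lambda$, we may assume that $F_1=F$. Reparametrize the isotopy to be constant near its ends. It is then generated by a vector field $X$ as in Proposition 3, and the given orbit provides $w$. Proposition 3 and Lemma 1 give the required orbit.

In general, use (T1) to choose such diffeomorphisms $f_n\to f$, with lifts $F_n\to F$ uniformly. Composing with small smooth isotopies supported near the given orbit, we may assume that $f_n=f$ on that orbit. For large $n$, its rotation vector for $F_n$ is still $\rho$. So there are points $z_n$ in the closed unit square with $F_n^q(z_n)=z_n+q\rho$, such that the orbit of $[z_n]$ satisfies $(*)$ for $f_n$.

Pass to a subsequence with $z_n\to z$. Then $F^q(z)=z+q\rho$. The $f$-orbit $O$ of $[z]$ has rotation vector $\rho$, and by (1) its least period is $q$.

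Since the $q$ points of $O$ are distinct, there are homeomorphisms $\psi_n\to\mathrm{id}$, supported in small discs about them, with

$$\psi_n(f^j[z])=f_n^j[z_n]\qquad(0\le j<q).$$

The maps $\psi_n^{-1}f_n\psi_n$ agree with $f$ on $O$ and converge uniformly to $f$. By (T2), for large $n$ they are isotopic to $f$ relative to $O$. Each of them is also isotopic, relative to $O$, to a conjugate of $R_\rho$. Hence $O$ satisfies $(*)$ for $f$. ∎
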